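\documentclass[10pt]{article}

\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[numbers]{natbib}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=red]{hyperref}
\usepackage[margin=1.2in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]

\newcommand{\X}{\mathbf{X}_n}
\newcommand{\Z}{\mathbf{Z}_n}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PL}{\mathcal{P}_{PL_\alpha}}
\newcommand{\RV}{\mathcal{P}_{RV_\alpha}}

\begin{document}

\title{\bf\Large On the limits of missing mass estimation: elementary proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}\textbf{Abstract}\end{center}
How accurately, in relative terms, can a sample of size $n$ predict the chance that one more draw reveals an unseen type? This chance is the missing mass. Mossel and Ohannessian proved that no estimator of it is consistent for all discrete distributions. Ayed, Battiston, Camerlenghi and Favaro reproved this with the Dirichlet process, and used the stable process to show that under power law tails of index $\alpha\in(0,1)$ neither the convergence rate nor the minimax risk can beat $n^{-\alpha/2}$. We give short elementary proofs of these three theorems. The impossibility theorem needs only a recursive choice of masses and a union bound, and comes out in a sharp form: every estimator has relative error at least one, with probability tending to one along a subsequence, at a single distribution with infinite support. The rate $n^{-\alpha/2}$ is obtained by deleting atoms of a fixed power law according to fair coins. No posterior distribution has to be computed.

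\section{Introduction}

How accurately, in relative terms, can a sample of size $n$ predict the chance that one more draw reveals an unseen type? The estimation of this chance goes back to Good \cite{Goo53}. Let $\X=(X_1,\ldots,X_n)$ be independent draws from an unknown discrete distribution $P=\sum_j p_j\delta_{\theta_j}$. The quantity to be estimated is the missing mass
\[
M_n(P,\X)=\sum_{j:\ \theta_j\notin\X}p_j .
\]
Since it tends to zero, an estimator $\hat M_n(\X)$ is judged by the multiplicative loss
\begin{equation}\label{loss}
L_n=L\big(\hat M_n(\X),M_n(P,\X)\big),\qquad L(a,b)=\Big|\frac ab-1\Big| .
\end{equation}

Ohannessian and Dahleh \cite{Oha12} proved that the Good--Turing estimator is consistent under \eqref{loss} when $P$ is regularly varying, and that it can fail when $P$ is geometric; see also Ben-Hamou et al.\ \cite{Ben17}. Mossel and Ohannessian \cite{Mos19} showed that every estimator fails for some $P$, by an induction that couples dithered geometric distributions. Ayed et al.\ \cite{Aye18} found a shorter proof: they draw $P$ from a Dirichlet process, identify the posterior of $M_n$ as a Beta law, bound its concentration and apply Fatou's lemma. Favaro and Naulet \cite{Fav23} sharpened and extended the result by the same method, which gives the simplest earlier proof known to us. For power law tails, Ayed et al.\ \cite{Aye18} also obtained two lower bounds of order $n^{-\alpha/2}$, one for the convergence rate and one for the minimax risk. These rest on the posterior of the stable process, on a limit theorem for its number of types, and on estimates for densities, inflection points and medians of Beta laws.

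We prove the three theorems of \cite{Aye18} directly, from two observations. First, an estimator takes finitely many values on samples from a finite set, so a small enough unseen mass is badly estimated by all of them. This gives the impossibility theorem and the minimax bound. Second, if each atom is kept or deleted according to a fair coin, then the coins of the atoms that were never drawn do not affect the sample, while they determine the missing mass. This gives the convergence rate.

Both observations have antecedents. Hiding a tiny mass behind one atom is the known two-point argument against \emph{uniform} consistency, in which $P$ may change with $n$; see \cite[Appendix A.5]{Fav23}, where the idea is credited to \cite[Section 3.1]{Mos19}. Both papers use heavier tools for consistency at a \emph{fixed} $P$. Our point is that this easy argument can be iterated inside one distribution, in the manner of slow convergence theorems such as those of Antos and Kontoyiannis \cite{Ant01}. Independent coins on unseen cells, combined with Fatou's lemma, are a classical device in classification (Devroye et al.\ \cite[Chapter 7]{Dev96}, Antos and Lugosi \cite{Ant98}). Binary choices also index the family in \cite{Mos19}, and Yi and You \cite{Yi26} randomize the support to bound the squared error risk for the missing mass. The anti-concentration bound we use is due to Erd\H{o}s \cite{Erd45}, and we include its proof.

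Section \ref{sec:main} contains the statements and Section \ref{sec:disc} comments on them. The proofs are in Section \ref{sec:proofs}, with one auxiliary lemma in the Appendix. We use the following notation:
\begin{itemize}
\item $\mathcal P$ is the set of discrete distributions on $[0,1]$;
\item $P^n$ is the law of $\X$, and $\EE_P$ is the corresponding expectation;
\item $p_{[1]}\ge p_{[2]}\ge\cdots$ are the ordered masses of $P$, and $\vec\nu_P(x)=\#\{j:p_j\ge x\}$;
\item $f\sim g$ means $f/g\to1$, and $\ell$ is slowly varying if $\ell(cx)\sim\ell(x)$ as $x\to\infty$ for all $c>0$.
\end{itemize}

\section{Main results}\label{sec:main}

As in \cite{Aye18}, an estimator is a sequence of maps $\hat M_n:[0,1]^n\to[0,1]$. It is consistent if $P^n(L_n>\epsilon)\to0$ for all $P\in\mathcal P$ and all $\epsilon>0$. Our lower bounds use only distributions with infinite support, so that $M_n>0$ and no convention on division by zero is involved. The first theorem contains \cite[Theorem 2.1]{Aye18}.

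\begin{theorem}\label{thm:imp}
For every estimator there are a distribution $P\in\mathcal P$ with infinite support and integers $n_1<n_2<\cdots$ such that
\[
P^{n_k}(L_{n_k}\ge1)\ \ge\ 1-\frac2k\qquad\text{for all }k\ge1 .
\]
In particular, no estimator of the missing mass is consistent.
\end{theorem}

The threshold $1$ cannot be raised, because the estimator $\hat M_n=0$ has loss exactly $1$. The strongest earlier statement we know, \cite[Theorem 2]{Fav23}, is that $\sup_P\limsup_nP^n(L_n>\epsilon)=1$ for each $\epsilon<1$. Here one $P$ attains the supremum for all such $\epsilon$.

The distribution in Theorem \ref{thm:imp} may have an extremely light tail, whereas the distributions in \cite{Mos19,Aye18} have exponential tails. Failure in that regime also has a short proof.

\begin{proposition}\label{prop:geo}
For every estimator and every sequence $n_1<n_2<\cdots$ there is $P\in\mathcal P$ with $\log p_{[j]}\sim-j\log9$ such that $\limsup_kP^{n_k}(L_{n_k}\ge1/3)\ge1/2$.
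\end{proposition}

\subsection{Lower bounds under regularly varying $P$}

Fix $\alpha\in(0,1)$. The class $\RV$ consists of those $P$ for which
\begin{equation}\label{rv}
\vec\nu_P(x)\sim x^{-\alpha}\ell(1/x)\qquad\text{as }x\downarrow0
\end{equation}
with $\ell$ slowly varying. The power law class $\PL$ is the subclass in which $\ell$ is a positive constant. For each $P\in\RV$, the loss of the Good--Turing estimator is of order at most $n^{-\alpha/2}\ell(n)^{-1/2}$ in probability \cite[Proposition 2.1]{Aye18}. We neither reprove nor use this upper bound. The matching lower bound for power laws is \cite[Theorem 2.2]{Aye18}, which reads as follows.

\begin{theorem}\label{thm:rate}
For every estimator there is $P\in\PL$ such that, for all sequences $T_n\to0$,
\[
\liminf_nP^n\big(L_n<T_nn^{-\alpha/2}\big)=0 .
\]
\end{theorem}

Our proof makes little use of the exact form of the masses, and it also yields the slowly varying factor.

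\begin{proposition}\label{prop:rv}
Let $Q\in\RV$ have slowly varying function $\ell$. For every estimator there is $P\in\RV$, with slowly varying function $2^{-1-\alpha}\ell$, such that for all sequences $T_n\to0$,
\[
\liminf_nP^n\big(L_n<T_nn^{-\alpha/2}\ell(n)^{-1/2}\big)=0 .
\]
\end{proposition}

Finally, \cite[Theorem 2.3]{Aye18} asserts that the minimax risk over $\PL$ is eventually at least a positive constant times $n^{-\alpha/2}$. This follows from the next statement, which can also be deduced from \cite[Theorem 3]{Fav23}.

\begin{theorem}\label{thm:minimax}
For every $n\ge1$, $\ \inf_{\hat M_n}\sup_{P\in\PL}\EE_P(L_n)=1$.
\end{theorem}

\section{Discussion}\label{sec:disc}

The proof of Theorem \ref{thm:imp} is deterministic. It requires no prior on $\mathcal P$, no measurability of $P\mapsto M_n$ and no exchange of limits and integrals. In return, its sample sizes depend on the estimator. Mossel and Ohannessian \cite{Mos19} fix a sequence of sample sizes in advance and obtain failure, with $\epsilon=10^{-4}$, at each of its terms. This refinement is not part of the theorem of \cite{Aye18}, and Proposition \ref{prop:geo} gives failure only at infinitely many terms of a prescribed sequence.

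The proof of Theorem \ref{thm:rate} shows where the exponent comes from. About $n^\alpha$ atoms with mass of order $1/n$ are never drawn, and each of them is present or absent according to a coin on which the sample carries no information. The missing mass is of order $n^{\alpha-1}$, and these coins make it fluctuate by $n^{\alpha/2-1}$. Ayed et al.\ \cite[Section 3]{Aye18} ask whether the factor $\ell(n)^{-1/2}$ in the Good--Turing rate is intrinsic to the problem. Proposition \ref{prop:rv} shows that it is. By Theorem \ref{thm:minimax}, on the other hand, no estimator converges uniformly over $\PL$. Uniform rates under second order conditions on the tail are given in \cite{Fav23}.

\section{Proofs}\label{sec:proofs}

We fix a sequence of distinct points of $[0,1]$ and name them $0,1,2,\ldots$. All the distributions we construct are carried by these points. The first observation of the Introduction is the following.

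\begin{lemma}\label{lem:finite}
If $F\subset[0,1]$ is finite, then for all small enough $r>0$ we have $L(a,r)\ge1$ for every $a\in F$.
\end{lemma}
\begin{proof}
We have $L(0,r)=1$, and $L(a,r)\ge1$ as soon as $0<r\le a/2$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:imp}}

Start from $r_0=1$ and $n_0=0$. For $k\ge1$, first choose $n_k>n_{k-1}$ so large that $k(1-r_{k-1}/2)^{n_k}\le1/k$. Then, by Lemma \ref{lem:finite}, choose $0<r_k\le\min\{r_{k-1}/2,\,1/(kn_k)\}$ so small that
\begin{equation}\label{small}
L\big(\hat M_{n_k}(\mathbf x),r_k\big)\ge1\qquad\text{for all }\mathbf x\in\{1,\ldots,k\}^{n_k}.
\end{equation}
Let $P$ give mass $r_{j-1}-r_j$ to each $j\ge1$. Since $r_k\downarrow0$, this is a probability distribution. Each of the atoms $1,\ldots,k$ has mass at least $r_{k-1}/2$, and the remaining atoms have total mass $r_k$.

In $n_k$ draws, one of $1,\ldots,k$ is missed with probability at most $k(1-r_{k-1}/2)^{n_k}\le1/k$, and a larger value appears with probability at most $n_kr_k\le1/k$. If neither happens, the set of observed values is exactly $\{1,\ldots,k\}$. The missing mass is then $r_k$, and $L_{n_k}\ge1$ by \eqref{small}. \qed

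\subsection{Proof of Theorem \ref{thm:rate}}

Let $q_1\ge q_2\ge\cdots>0$ have sum at most $1/2$, and put $q_0=1-\sum_{j\ge1}q_j$. Let $\xi=(\xi_j)_{j\ge1}$ be independent fair coins with values in $\{0,1\}$. Keep the atom $j$ if $\xi_j=1$, and otherwise move its mass to $0$:
\[
P_\xi=\Big(1-\sum_{j\ge1}\xi_jq_j\Big)\delta_0+\sum_{j\ge1}\xi_jq_j\delta_j .
\]
Almost surely $P_\xi$ has infinite support. To sample from it, draw $\Z=(Z_1,\ldots,Z_n)$ independently from $(q_j)_{j\ge0}$, independently of $\xi$. Set $X_i=Z_i$ if $Z_i$ is a kept atom, and $X_i=0$ otherwise. Write $\PP$ and $\EE$ for the joint law of $(\xi,\Z)$ and its expectation, so that $\PP(L_n<\epsilon)=\EE[P_\xi^n(L_n<\epsilon)]$.

Let $U=\{j\ge1:j\notin\Z\}$. The sample $\X$ is a function of $\Z$ and of the coins outside $U$. On the other hand,
\begin{equation}\label{hidden}
M_n(P_\xi,\X)=\sum_{j\in U}\xi_jq_j\qquad\text{on the event }\{0\in\Z\},
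\end{equation}
and this event has probability at least $1-2^{-n}$.

\begin{lemma}\label{lem:key}
If the integer $m\ge1$ satisfies $n\sum_{j>m}q_j\le m/2$, then for every estimator and every $\epsilon>0$,
\[
\PP(L_n<\epsilon)\ \le\ 2^{-n}+\frac2m+\frac1{\sqrt m}+\frac{2\epsilon\sqrt m}{nq_{3m}} .
\]
\end{lemma}
\begin{proof}
The number of $Z_i$'s larger than $m$ is binomial, with mean and variance at most $m/2$. By Chebyshev's inequality it exceeds $m$ with probability at most $2/m$. So, outside an event of probability $2^{-n}+2/m$ or less, determined by $\Z$, we have $0\in\Z$ and $U$ contains at least $m$ of the indices $m+1,\ldots,3m$. Let $S$ consist of the first $m$ of these.

Condition on such a $\Z$ and on the coins outside $S$. This fixes $\hat M_n(\X)$ and $R=\sum_{j\in U}q_j$, while the coins in $S$ remain independent and fair. By \eqref{hidden}, $M_n$ is a constant plus $\sum_{j\in S}\xi_jq_j$, and $M_n\le R$. Hence $L_n<\epsilon$ implies $|M_n-\hat M_n|<\epsilon R$, which confines $\sum_{j\in S}\xi_jq_j$ to a fixed interval of length $2\epsilon R$. Since $q_j\ge q_{3m}$ for $j\in S$, Lemma \ref{lem:LO} bounds the conditional probability of $L_n<\epsilon$ by $(1+2\epsilon R/q_{3m})/\sqrt m$. To finish, take expectations and use $x(1-x)^n\le xe^{-nx}\le1/(2n)$ for $x\in[0,1]$:
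\[
\EE R=\sum_{j\ge1}q_j(1-q_j)^n\le\frac m{2n}+\sum_{j>m}q_j\le\frac mn .\qedhere
\]
\end{proof}

Now take $q_j=cj^{-1/\alpha}$ with $c=(1-\alpha)/2$, and $m=\lceil n^\alpha\rceil\le2n^\alpha$. Comparison with an integral gives
\[
\sum_{j\ge1}q_j\le\frac c{1-\alpha}=\frac12,\qquad
n\sum_{j>m}q_j\le\frac\alpha2\,nm^{1-1/\alpha}\le\frac m2 .
\]
Moreover $nq_{3m}\ge c\,6^{-1/\alpha}$. By Lemma \ref{lem:key} there is a constant $C$, depending only on $\alpha$, such that
\begin{equation}\label{avg}
\limsup_n\PP\big(L_n<tn^{-\alpha/2}\big)\le Ct\qquad\text{for all }t>0 .
\end{equation}

Let $g_t(\xi)=\liminf_nP_\xi^n(L_n<tn^{-\alpha/2})$. This is measurable, since each probability is a countable sum of Borel functions of $\xi$. Fatou's lemma and \eqref{avg} give $\EE g_t\le Ct$. Thus $\inf_kg_{1/k}$ has mean zero, and vanishes almost surely. By the strong law of large numbers, almost surely,
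\[
\vec\nu_{P_\xi}(x)\sim\sum_{1\le j\le(c/x)^\alpha}\xi_j\sim\tfrac12c^\alpha x^{-\alpha}\qquad\text{as }x\downarrow0,
\]
so that $P_\xi\in\PL$. Fix one $\xi$ with both properties, and let $P=P_\xi$. If $T_n\to0$, then for each $k$ we eventually have $T_n\le1/k$. Therefore $\liminf_nP^n(L_n<T_nn^{-\alpha/2})\le\inf_kg_{1/k}(\xi)=0$. \qed

\subsection{Proof of Theorem \ref{thm:minimax}}

Let $Q$ have masses proportional to $j^{-1/\alpha}$ on $j\ge1$. For $0<r<1$, the distribution $P=(1-r)\delta_0+rQ$ belongs to $\PL$. With probability $(1-r)^n$ the sample is $(0,\ldots,0)$ and the missing mass is $r$. For small $r$, Lemma \ref{lem:finite} with $F=\{\hat M_n(0,\ldots,0)\}$ therefore gives $\EE_P(L_n)\ge(1-r)^n$. Letting $r\downarrow0$ shows that the worst-case risk of every estimator is at least $1$. The estimator $\hat M_n=0$ attains this value. \qed

\subsection{Proof of Proposition \ref{prop:geo}}

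Use $P_\xi$ with $q_j=3^{-j}$ for $j\ge1$, and let $J=\min U$. Condition on a value of $\Z$ containing $0$ and on all coins except $\xi_J$. This fixes $\hat M_n$. By \eqref{hidden}, $M_n\ge q_J$ if $\xi_J=1$, and $M_n\le\sum_{j>J}q_j=q_J/2$ if $\xi_J=0$. So $L_n<1/3$ requires $\hat M_n>2q_J/3$ in the first case and $\hat M_n<2q_J/3$ in the second. It follows that $\PP(L_n<1/3)\le1/2+2^{-n}$ for every $n$.

By Fatou's lemma, $\liminf_kP_\xi^{n_k}(L_{n_k}<1/3)$ has mean at most $1/2$, and hence is at most $1/2$ with positive probability. Almost surely the $j$-th kept atom has index $\sim2j$, which gives $\log p_{[j]}\sim-j\log9$. Any $\xi$ with both properties will do. \qed

\subsection{Proof of Proposition \ref{prop:rv}}

For $j\ge1$ let $q_j$ be half of the $j$-th largest mass of $Q$. By \eqref{rv} and asymptotic inversion \cite[Theorem 1.5.12]{Bin87}, the sequence $(q_j)$ is regularly varying with index $-1/\alpha$. Together with Karamata's theorem \cite[Proposition 1.5.10]{Bin87}, this gives, as $m\to\infty$,
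\[
q_{m-1}\sim q_m,\qquad q_{3m}\sim3^{-1/\alpha}q_m,\qquad\sum_{j>m}q_j\sim\frac\alpha{1-\alpha}\,mq_m .
\]
Let $c=(1-\alpha)/2$, and let $m$ be the first index $j\ge1$ with $q_j<c/n$. Then $nq_m\to c$ and
\[
m=1+\vec\nu_Q(2c/n)\sim(2c)^{-\alpha}n^\alpha\ell(n).
\]
Hence $n\sum_{j>m}q_j\sim\alpha m/2$, so Lemma \ref{lem:key} applies for large $n$, and $nq_{3m}\to3^{-1/\alpha}c$. This proves \eqref{avg} with $n^{-\alpha/2}\ell(n)^{-1/2}$ in place of $n^{-\alpha/2}$. The last paragraph of the proof of Theorem \ref{thm:rate} now applies with the same replacement, the strong law giving $\vec\nu_{P_\xi}(x)\sim\frac12\vec\nu_Q(2x)\sim2^{-1-\alpha}x^{-\alpha}\ell(1/x)$. \qed

\section{Appendix}

The next lemma is a form of the Littlewood--Offord inequality of Erd\H{o}s \cite{Erd45}. The proof is the random chain argument of Lubell \cite{Lub66}.

\begin{lemma}\label{lem:LO}
Let $a_1,\ldots,a_m\ge a>0$, and let $\xi_1,\ldots,\xi_m$ be independent fair coins with values in $\{0,1\}$. For every interval $I$ of length $w$,
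\[
\PP\Big(\sum_{j=1}^m\xi_ja_j\in I\Big)\le\frac{1+w/a}{\sqrt m}.
\]
\end{lemma}
\begin{proof}
Generate the set $\{j:\xi_j=1\}$ as the first $B$ entries of a uniform random ordering of $1,\ldots,m$, where $B$ is an independent Binomial$(m,1/2)$ variable. Given the ordering, the sum grows by at least $a$ whenever $B$ grows by one. So at most $1+w/a$ values of $B$ place the sum in $I$, and each of them has probability at most $2^{-m}\binom m{\lfloor m/2\rfloor}\le1/\sqrt m$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ant01} Antos, A. and Kontoyiannis, I. (2001). Convergence properties of functional estimates for discrete distributions. \emph{Random Structures and Algorithms} 19, 163--193.

\bibitem{Ant98} Antos, A. and Lugosi, G. (1998). Strong minimax lower bounds for learning. \emph{Machine Learning} 30, 31--56.

\bibitem{Aye18} Ayed, F., Battiston, M., Camerlenghi, F. and Favaro, S. (2018). On consistent estimation of the missing mass. arXiv:1806.09712. Published as: On consistent and rate optimal estimation of the missing mass, \emph{Ann.\ Inst.\ H.\ Poincar\'e Probab.\ Statist.} 57 (2021), doi:10.1214/20-AIHP1126. We follow the numbering of the arXiv version.

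\bibitem{Ben17} Ben-Hamou, A., Boucheron, S. and Ohannessian, M.~I. (2017). Concentration inequalities in the infinite urn scheme for occupancy counts and the missing mass, with applications. \emph{Bernoulli} 23, 249--287.

\bibitem{Bin87} Bingham, N.~H., Goldie, C.~M. and Teugels, J.~L. (1987). \emph{Regular Variation}. Cambridge University Press.

\bibitem{Dev96} Devroye, L., Gy\"orfi, L. and Lugosi, G. (1996). \emph{A Probabilistic Theory of Pattern Recognition}. Springer.

\bibitem{Erd45} Erd\H{o}s, P. (1945). On a lemma of Littlewood and Offord. \emph{Bull.\ Amer.\ Math.\ Soc.} 51, 898--902.

\bibitem{Fav23} Favaro, S. and Naulet, Z. (2023). Optimal estimation of high-order missing masses, and the rare-type match problem. arXiv:2306.14998.

\bibitem{Goo53} Good, I.~J. (1953). The population frequencies of species and the estimation of population parameters. \emph{Biometrika} 40, 237--264.

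\bibitem{Lub66} Lubell, D. (1966). A short proof of Sperner's lemma. \emph{J.\ Combinatorial Theory} 1, 299.

\bibitem{Mos19} Mossel, E. and Ohannessian, M.~I. (2019). On the impossibility of learning the missing mass. \emph{Entropy} 21, 28. First version arXiv:1503.03613 (2015).

\bibitem{Oha12} Ohannessian, M.~I. and Dahleh, M.~A. (2012). Rare probability estimation under regularly varying heavy tails. \emph{Proceedings of the 25th Conference on Learning Theory}.

\bibitem{Yi26} Yi, J. and You, L. (2026). Minimax missing-mass estimation beyond uniformity. arXiv:2612.09184.

\end{thebibliography}

\end{document}
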